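\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\title{Closure under factorization from partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi and Saraf proved that, in characteristic zero, the factors of a polynomial with a small formula or constant-depth circuit have small formulas or constant-depth circuits too. We give a short, self-contained proof of their theorem.

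The proof rests on one identity. Around a suitable point, and up to order $d$, any factor of a degree $d$ polynomial $f$ is a scalar times a product of $d^2$ shifts of $f$, each raised to an exponent from the base field. To see this, we take logarithms and use the uniqueness of partial fractions. The argument needs no power series roots, inversion formula, squarefree decomposition or field extension. It turns size $s$ and depth $\Delta$ into size $O(sd^8)$ and depth $\Delta+6$.
\end{abstract}

\section{Introduction}

Can a factor of a polynomial be much harder to compute than the polynomial itself? Kaltofen~\cite{Kal89} showed that it cannot, for algebraic circuits of polynomial degree in characteristic zero. This \emph{closure} under factorization is what allows circuit lower bounds to be converted into deterministic identity tests~\cite{KI04}, so one would like to have it for other models as well.

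Closure was later proved for $\mathsf{VNP}$ by Chou, Kumar \& Solomon~\cite{CKS19a} and for branching programs by Sinhababu \& Thierauf~\cite{ST21}. For formulas and constant-depth circuits, the known results either restricted the degrees or lost a superpolynomial factor in size~\cite{DSY09,Oli16,CKS19a,DSS22}. Bhattacharjee, Kumar, Rai, Ramanathan, Saptharishi \& Saraf~\cite{BKRRSS25} settled both cases. They combined a formula of Furstenberg~\cite{Fur67} for power series roots with the constant-depth algorithms of Andrews \& Wigderson~\cite{AW24}. In this paper we prove their theorem without either ingredient.

\subsection{Our results}

The following is Theorem~1.1 of \cite{BKRRSS25}, with explicit bounds in place of size $\poly(s,d,n)$ and depth $\Delta+O(1)$.

\begin{theorem}[Closure under factorization]\label{thm:main}
Let $\F$ have characteristic zero, let $f\in\F[x_1,\dots,x_n]$ have degree $d\ge1$, and let $g\in\F[x_1,\dots,x_n]$ divide $f$.
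\begin{enumerate}
\item If $f$ has a circuit of size $s$ and depth $\Delta$ over $\F$, then $g$ has a circuit of size $O(sd^8)$ and depth at most $\Delta+6$ over $\F$.
\item If $f$ has a formula of size $s$ over $\F$, then $g$ has a formula of size $O(sd^8)$ over $\F$.
\end{enumerate}
\end{theorem}

The factor $g$ may be reducible, and $f$ may have repeated factors. The proof also works in large characteristic (Remark~\ref{rem:large}). In small characteristic, \cite{BKRRSS25} obtain a weaker statement about a power of $g$. We reprove it in the appendix by a separate short argument, in the following form.

\begin{theorem}[Closure in positive characteristic]\label{thm:charp}
Let $\F$ have characteristic $p>0$ and more than $d^3(d+1)$ elements. Let $f=g^{p^\ell e}h$ have degree $d\ge 1$, where $g,h\in\F[x_1,\dots,x_n]$ are coprime and $p\nmid e$. If $f$ has a circuit of size $s$ and depth $\Delta$, then $g^{p^\ell}$ has a circuit of size $s\cdot\poly(d)$ and depth $\Delta+O(1)$. If $f$ has a formula of size $s$, then $g^{p^\ell}$ has a formula of size $s\cdot\poly(d)$. All circuits and formulas are over $\F$.
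\end{theorem}

Coprimality is automatic when $g$ is irreducible of multiplicity $p^\ell e$, which is the case treated in \cite[Appendix~A]{BKRRSS25}, and it survives field extension. Taking $\F=\overline{\F_q}$ thus recovers their result. The strengthening to polynomially large base fields was first proved in~\cite{BKRRSS26a}.

\subsection{Proof overview}

\subsubsection*{The route through power series roots}

Besides a generic change of coordinates and interpolation, the proof in \cite{BKRRSS25} has four steps.
\begin{enumerate}\itemsep0pt
\item Replace $f$ by its squarefree part, using a theorem of \cite{AW24}.
\item Split it into linear factors, whose roots are power series over $\overline{\F}$.
\item Write each root as a diagonal of a rational function by Furstenberg's theorem, and turn the truncated diagonal into a short sum.
\item Multiply the linear factors of $g$ together without leaving $\F$, using a second theorem of \cite{AW24} on symmetric functions of roots.
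\end{enumerate}
The variants we know of also pass through roots. In Step~3 one can use Lagrange inversion~\cite{BKRRSS25} (see also the survey~\cite{BDS25}) or an explicit implicit function theorem, as in~\cite{AGOS26}. In Step~4 one can use the theorem on symmetric polynomials in~\cite{BKRRSS26a}, which itself relies on Step~3. The short proof of Kaltofen's theorem in~\cite{CKS19b} is iterative and applies to general circuits.

We keep the change of coordinates and the interpolation, and replace all four steps by one linear-algebraic argument.

\subsubsection*{Main ideas}

We show (Theorem~\ref{thm:product}) that there are points $\vb,\vc_j\in\F^n$ and scalars $\lambda_j\in\F$ with
\[
\frac{g(\vx+\vb)}{g(\vb)}\;\equiv\;\prod_{j=1}^{d^2}\left(\frac{f(\vx+\vc_j)}{f(\vc_j)}\right)^{\lambda_j}\pmod{\ideal{\vx}^{d+1}}.
\]
Expanding each power by the binomial series and truncating then gives a circuit for $g$.

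To find the identity, expand $\log f$ to order $d$ around a point $y\va+\vb$ that moves along a generic line. The Taylor coefficients are rational functions of $y$. Each irreducible factor of $f$ contributes a summand, which vanishes at infinity and has poles only where the line meets the zero set of that factor. For example, the expansion for $f=x_1\cdots x_d$, without its constant term, is
\[
\sum_{i=1}^d\sum_{m=1}^d\frac{(-1)^{m-1}}{m}\cdot\frac{x_i^m}{(a_iy+b_i)^m}.
\]
Different factors have different poles, so their contributions can be separated by an $\F$-linear operation in $y$ alone. A multiplicity only scales a contribution. The rational functions involved are determined by $d^2$ values, so the expansion of $\log g$ is a linear combination of $d^2$ expansions of $\log f$. Exponentiating gives the identity.

\subsubsection*{Connections to earlier uses of the logarithm}

Taking a logarithm, splitting it by its singularities and exponentiating is the classical recipe of Wiener--Hopf factorization. In computer algebra, power sums and logarithmic derivatives have long been used to make factorization a linear problem~\cite{SSKS91,Gao03,BLSSW04}. They were recently used to group the power series roots of a constant-depth circuit into factors~\cite{BKRRSS26b}.

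Two earlier arguments are closest to ours. Dutta, Saxena \& Sinhababu~\cite{DSS22} evaluate $\partial_yf/f$ at several values of $y$ and solve a linear system, to refine all the roots by one degree at a time. Furstenberg's proof, as presented in~\cite{BKRRSS25}, applies a linear operator to $\partial_yf/f$ to isolate one root. What we add is that a linear combination of shifts of $\log f$ isolates a whole factor, in all degrees up to $d$ at once and over the base field. We are not aware of an earlier appearance of Theorem~\ref{thm:product}. We do not address the results of \cite{BKRRSS25} on the roots themselves or on factoring algorithms.

\subsection*{Organization}

Section~\ref{sec:prelim} proves two standard lemmas. Section~\ref{sec:product} proves the product formula, and Section~\ref{sec:closure} deduces Theorem~\ref{thm:main}. Section~\ref{sec:open} lists two questions. Appendix~\ref{sec:charp} proves Theorem~\ref{thm:charp} and is not needed for Theorem~\ref{thm:main}.

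\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:}
\begin{itemize}\itemsep0pt
\item We write $\vx=(x_1,\dots,x_n)$, and $\ideal{\vx}$ for the ideal that these variables generate. For a polynomial or power series $P$, the sum of its terms of degree at most $d$ \emph{in $\vx$} is $\Hom_{\le d}(P)$. The coefficient of $t^k$ in $P$ is $[t^k]P$.
\item As in \cite{BKRRSS25}, circuits have $+$ and $\times$ gates of unbounded fan-in, and constants from $\F$ on leaves and wires. Size is the number of wires, which we take to be at least $1$. A formula is a circuit whose graph is a tree.
\item Let $\K$ be a field of characteristic zero. For $\lambda\in\K$ and $w\in\K[[\vx]]$ with no constant term,
\[
\log(1+w)=\sum_{m\ge1}\frac{(-1)^{m-1}}{m}w^m,\qquad
(1+w)^\lambda=\exp\bigl(\lambda\log(1+w)\bigr)=\sum_{m\ge0}\binom{\lambda}{m}w^m .
\]
The maps $\log$ and $\exp$ are mutually inverse and exchange products with sums. They respect congruences modulo $\ideal{\vx}^{d+1}$, where only the terms with $m\le d$ matter.
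\end{itemize}

\subsection{Interpolation}

This use of interpolation is usually credited to Ben-Or.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $\gamma_0,\dots,\gamma_D\in\F$ be distinct.
\begin{enumerate}\itemsep0pt
\item If $Q\in\F[\vx,t]$ has degree at most $D$ in $t$, then each $[t^k]Q$ is an $\F$-linear combination of $Q(\vx,\gamma_0),\dots,Q(\vx,\gamma_D)$.
\item If $P\in\F[\vx]$ has degree at most $D$, then $\Hom_{\le d}(P)$ is an $\F$-linear combination of $P(\gamma_0\vx),\dots,P(\gamma_D\vx)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is the invertibility of the Vandermonde matrix. For the second, apply the first to $Q=P(t\vx)$ and sum over $k\le d$.
\end{proof}

\subsection{Restricting to a line}

The next lemma is the usual pre-processing step in multivariate factorization.

\begin{lemma}[A line that separates the factors]\label{lem:line}
Let $f_1,\dots,f_r\in\F[\vx]$ be nonconstant and pairwise coprime, with degrees $d_1,\dots,d_r$ of sum at most $d$. If $|\F|>d^2$, then there are $\va,\vb\in\F^n$ such that the polynomials $u_i(y)=f_i(y\va+\vb)$ are pairwise coprime, $\deg u_i=d_i$, and $u_i(0)\ne0$.
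\end{lemma}
\begin{proof}
Recall that a nonzero polynomial of degree less than $|\F|$ does not vanish on all of $\F^n$. Choose $\va$ at which the top homogeneous part of every $f_i$ is nonzero. Then $F_i=f_i(\vx+y\va)$ has degree $d_i$ in $y$, with a nonzero constant as leading coefficient.

The map $(\vx,y)\mapsto(\vx+y\va,y)$ is an automorphism of $\F[\vx,y]$. So the $F_i$ are pairwise coprime in $\F[\vx,y]$, and by Gauss's lemma also in $\F(\vx)[y]$. For $i<j$, the resultant $\rho_{ij}(\vx)=\Res_y(F_i,F_j)$ is therefore nonzero (see \cite[Chapter~6]{GG13}), and it has degree at most $2d_id_j$. Choose $\vb$ at which $\prod_if_i\cdot\prod_{i<j}\rho_{ij}$, a polynomial of degree at most $d^2$, is nonzero. Then $u_i=F_i(\vb,y)$ has degree $d_i$, $u_i(0)=f_i(\vb)\neq0$, and $\Res_y(u_i,u_j)=\rho_{ij}(\vb)\ne0$.
\end{proof}

\section{A product formula for factors}\label{sec:product}

\begin{theorem}[Factors as products of shifts]\label{thm:product}
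Let $\F$ have characteristic zero, let $f\in\F[\vx]$ have degree $d\ge1$, and let $g\in\F[\vx]$ divide $f$. There are points $\vb,\vc_1,\dots,\vc_{d^2}\in\F^n$ at which $f$ is nonzero, and scalars $\lambda_1,\dots,\lambda_{d^2}\in\F$, such that
\begin{equation}\label{eq:product}
\frac{g(\vx+\vb)}{g(\vb)}\;\equiv\;\prod_{j=1}^{d^2}\left(\frac{f(\vx+\vc_j)}{f(\vc_j)}\right)^{\lambda_j}\pmod{\ideal{\vx}^{d+1}}.
\end{equation}
\end{theorem}

\begin{proof}
Up to nonzero scalars, write $f=\prod_if_i^{e_i}$ and $g=\prod_if_i^{k_i}$, where the $f_i$ are irreducible and pairwise coprime, $e_i\ge1$ and $k_i\ge0$. Take $\va$, $\vb$ and $u_i$ from Lemma~\ref{lem:line}. Choose distinct $\alpha_1,\dots,\alpha_{d^2}\in\F$ that are not roots of $f(y\va+\vb)$, and put $\vc_j=\alpha_j\va+\vb$.

\medskip\noindent\textbf{Taking logarithms.}
For a factor $h$ of $f$, the polynomial $u_h(y)=h(y\va+\vb)$ has degree exactly $\deg h$. Working over $\K=\F(y)$, define
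\[
L_h(\vx,y)=\Hom_{\le d}\left(\log\frac{h(\vx+y\va+\vb)}{u_h(y)}\right)\in\F(y)[\vx].
\]
Since $\log$ turns products into sums,
\begin{equation}\label{eq:additive}
L_f=\sum_ie_iL_{f_i}\qquad\text{and}\qquad L_g=\sum_ik_iL_{f_i}.
\end{equation}
The polynomial $W=h(\vx+y\va+\vb)-u_h(y)$ has total degree at most $\deg h$, and each of its monomials contains an $\vx$-variable. Hence $\deg_yW<\deg h$. The expansion
\[
L_h=\Hom_{\le d}\left(\sum_{m=1}^d\frac{(-1)^{m-1}}{m}\cdot\frac{W^m}{u_h^m}\right)
\]
now shows that the coefficient of every $\vx$-monomial in $L_h$ has the form
\begin{equation}\label{eq:proper}
\frac{A(y)}{u_h(y)^d}\qquad\text{with }A\in\F[y]\text{ and }\deg A<d\cdot\deg h .
\end{equation}
It also shows that we may substitute for $y$, in the definition of $L_h$, any element of $\F$ that is not a root of $u_h$.

\medskip\noindent\textbf{Separating the factors.}
We claim that $L_g(\vx,0)$ lies in the $\F$-span of the polynomials $L_f(\vx,\alpha_j)$. It suffices to show that every linear functional $\mu\colon\F[\vx]\to\F$ that vanishes on all the $L_f(\vx,\alpha_j)$ also vanishes on $L_g(\vx,0)$.

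Extend $\mu$ to an $\F(y)$-linear map $\F(y)[\vx]\to\F(y)$. Then $\mu(L_h)$ is an $\F$-linear combination of the coefficients of $L_h$, so it has the form \eqref{eq:proper}. In particular, the numerator of $\mu(L_f)$ has degree less than $d^2$. It vanishes at the $d^2$ points $\alpha_j$, so $\mu(L_f)=0$. Writing $\mu(L_{f_i})=A_i/u_i^d$, we get from \eqref{eq:additive} that
\[
\sum_i\frac{e_iA_i}{u_i^d}=0 .
\]
The $u_i$ are pairwise coprime, so clearing denominators shows that $u_i^d$ divides $e_iA_i$. Since $\deg A_i<\deg u_i^d$ and $e_i\ne0$ in $\F$, every $A_i$ is zero. Thus $\mu(L_g)=\sum_ik_iA_i/u_i^d=0$, and setting $y=0$ proves the claim.

\medskip\noindent\textbf{Exponentiating.}
By the claim, $L_g(\vx,0)=\sum_j\lambda_jL_f(\vx,\alpha_j)$ for some $\lambda_j\in\F$. That is,
\[
\log\frac{g(\vx+\vb)}{g(\vb)}\;\equiv\;\sum_{j=1}^{d^2}\lambda_j\log\frac{f(\vx+\vc_j)}{f(\vc_j)}\pmod{\ideal{\vx}^{d+1}}.
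\]
Applying $\exp$ to both sides gives \eqref{eq:product}.
\end{proof}

\section{Closure under taking factors}\label{sec:closure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\vb$, $\vc_j$ and $\lambda_j$ from Theorem~\ref{thm:product}, and truncate each binomial series:
\[
P(\vx)=g(\vb)\prod_{j=1}^{d^2}\;\sum_{m=0}^d\binom{\lambda_j}{m}\left(\frac{f(\vx+\vc_j)}{f(\vc_j)}-1\right)^m .
\]
This is a polynomial of degree at most $d^4$. Since $\deg g\le d$, the congruence \eqref{eq:product} says that $g(\vx+\vb)=\Hom_{\le d}(P)$. Apply Lemma~\ref{lem:interp} and replace $\vx$ by $\vx-\vb$. We obtain constants $\beta_i,\gamma_i\in\F$ with
\begin{equation}\label{eq:circuit}
g(\vx)=\sum_{i=0}^{d^4}\beta_i\prod_{j=1}^{d^2}\;\sum_{m=0}^d\binom{\lambda_j}{m}\left(\frac{f\bigl(\gamma_i(\vx-\vb)+\vc_j\bigr)}{f(\vc_j)}-1\right)^m .
\end{equation}
Write each $m$-th power as a product of $m$ separate copies. The right side is then a $\Sigma\Pi\Sigma\Pi\Sigma$ formula over $\F$ with $O(d^8)$ wires, whose inputs are constants and polynomials $f(\gamma_i(\vx-\vb)+\vc_j)$. Compute each such input by its own copy of the circuit for $f$, with every leaf $x_k$ replaced by a sum gate computing $\gamma_ix_k$ plus a constant. Each copy has size $O(s)$ and depth at most $\Delta+1$.

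The resulting circuit has size $O(sd^8)$ and depth at most $\Delta+6$. It is a formula if the circuit for $f$ is one.
\end{proof}

The expression \eqref{eq:circuit} uses only affine substitutions, sums and products. So it also gives the known closure results for branching programs and for $\mathsf{VNP}$.

\begin{remark}[Large characteristic]\label{rem:large}
Theorem~\ref{thm:main} also holds in characteristic $p>d$ when $|\F|>d^4$, and in particular whenever $p>d^4$. Work modulo $\ideal{\vx}^{d+1}$ throughout, and stop the series for $\log$, $\exp$ and $(1+w)^\lambda$ at $m=d$. The rules we used for them become identities with coefficients in $\mathbb{Z}[1/d!]$, so they hold in characteristic $p$. Each $e_i\le d$ is nonzero in $\F$, and $\F$ has enough elements for the choices of $\va$, $\vb$, the $\alpha_j$ and the $\gamma_i$.
\end{remark}

\section{Open questions}\label{sec:open}

\begin{enumerate}
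\item \textbf{Fewer shifts for factors of low degree:} Suppose $f$ has a circuit of size $s$ and exponential degree. Do $\poly(s,\deg g)$ shifts suffice in \eqref{eq:product}, if the congruence is only required modulo $\ideal{\vx}^{\deg g+1}$? General circuits can be truncated gate by gate, so this would imply the factor conjecture (see~\cite{Bur04}).
\item \textbf{The cost in depth:} What is the least constant that can replace $6$ in Theorem~\ref{thm:main}, if the size is to remain polynomial?
\end{enumerate}

\appendix

\section{Fields of small characteristic}\label{sec:charp}

The logarithm is not available in small characteristic, so we argue multiplicatively. The Chinese remainder theorem takes the place of partial fractions, and the symmetry of the resultant (Weil reciprocity on a line) produces the product of shifts. To stay inside $\F$ we perturb a polynomial that splits over $\F$, a device borrowed from \cite{BJ19,BKRRSS26a}. The power series roots that this introduces do not involve $\vx$, so we only need their existence.

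\subsection{A product formula in any characteristic}

We use Hensel's lemma in the following form. If $U\in\F[t,y]$ and $\alpha\in\F$ is a simple root of $U(0,y)$, then some $\theta\in\F[[t]]$ satisfies $\theta(0)=\alpha$ and $U(t,\theta)=0$.

We also use resultants over a commutative ring $R$. For $U,V\in R[y]$ with $U$ monic, let $\Res(U,V)$ be the determinant of multiplication by $V$ on the free $R$-module $R[y]/\ideal{U}$. It depends on $V$ only modulo $U$. If $U=\prod_j(y-\theta_j)$, this map is triangular in the basis $1,\ y-\theta_1,\ (y-\theta_1)(y-\theta_2),\dots$, and so $\Res(U,V)=\prod_jV(\theta_j)$. Monic polynomials split over some ring containing $R$. Hence, for monic $U$ and $U'$,
\begin{gather*}
\Res(U,-y)=U(0),\qquad \Res(UU',V)=\Res(U,V)\Res(U',V),\\
\Res(U,U')=(-1)^{\deg U\deg U'}\Res(U',U).
\end{gather*}

\begin{lemma}\label{lem:charp}
Let $f=GH\in\F[\vx]$ have degree $d$, with $G$ and $H$ nonconstant and coprime. Put $N=d(d+1)$ and suppose $|\F|\ge N$. There are $\va,\vb\in\F^n$ with $f(\vb)\ne0$, a scalar $\kappa\in\F$, and $\theta_1,\dots,\theta_N\in\F[t]$ of degree at most $d$, such that
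\[
G(\vx+\vb)\;\equiv\;\kappa\cdot[t^d]\prod_{j=1}^Nf\bigl(\vx+\theta_j(t)\va+\vb\bigr)\pmod{\ideal{\vx}^{d+1}}.
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:line} to the pair $G,H$, and put $P(y)=G(\vx+y\va+\vb)$ and $Q(y)=H(\vx+y\va+\vb)$. Their leading coefficients in $y$ are nonzero constants. Rescaling $G$ and $H$ only changes $\kappa$, so we may assume that $P$ and $Q$ are monic. Their values $P_0,Q_0\in\F[y]$ at $\vx=\mathbf{0}$ are coprime, and $\deg (P_0Q_0)=d$. By the Chinese remainder theorem, some $E\in\F[y]$ of degree less than $N$ satisfies
\[
E\equiv-y\pmod{P_0^{d+1}}\qquad\text{and}\qquad E\equiv1\pmod{Q_0^{d+1}}.
\]
Let $R=\F[\vx]/\ideal{\vx}^{d+1}$. In $R[y]$ we have $(P_0-P)^{d+1}=0$, so $P$ divides $P_0^{d+1}$. Likewise $Q$ divides $Q_0^{d+1}$. Therefore, in $R$,
\begin{equation}\label{eq:select}
\Res(PQ,E)=\Res(P,-y)\Res(Q,1)=P(0)=G(\vx+\vb).
\end{equation}

Let $A\in\F[y]$ be monic of degree $N$ with $N$ distinct roots in $\F$. By Hensel's lemma, the monic polynomial $A+tE$ splits over $\F[[t]]$. Let $\theta_1,\dots,\theta_N$ be its roots, truncated to degree $d$. Since $N$ is even, in $R[t]/\ideal{t^{d+1}}$ we have
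\[
\prod_{j=1}^Nf\bigl(\vx+\theta_j\va+\vb\bigr)=\Res(A+tE,PQ)=\Res(PQ,A+tE)=\det(M_A+tM_E).
\]
Here $M_A$ and $M_E$ are the $d\times d$ matrices of multiplication by $A$ and $E$ on $R[y]/\ideal{PQ}$. The coefficient of $t^d$ on the right is $\det M_E=\Res(PQ,E)$, and \eqref{eq:select} completes the proof.
\end{proof}

\subsection{Complexity of factors}

It remains to take an $e$-th root, which we do in the standard way with a truncated power series.

\begin{proof}[Proof of Theorem~\ref{thm:charp}]
We may assume that $g$ is nonconstant. Put $\tilde g=g^{p^\ell}$, $G=\tilde g^{\,e}$ and $N=d(d+1)$, so that $|\F|>Nd^2$.

If $h$ is nonconstant, apply Lemma~\ref{lem:charp} with $H=h$, and let $T(\vx)$ be the right side of its congruence. The product there has degree at most $Nd^2$ in $t$. By Lemma~\ref{lem:interp}, $T$ is a linear combination of $Nd^2+1$ products, each of $N$ shifts of $f$. If $h$ is constant, take any $\vb$ with $f(\vb)\ne0$ and let $T=f(\vx+\vb)/h$. In both cases $\deg T\le Nd$, and $T=G(\vx+\vb)$ in $R=\F[\vx]/\ideal{\vx}^{d+1}$.

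Since $p\nmid e$, Hensel's lemma for $y^e-1-t$ gives $S\in\F[t]$ of degree at most $d$ with $S(0)=1$ and $S^e\equiv1+t\pmod{t^{d+1}}$. Consider
\[
v=S\left(\frac{T(\vx)}{G(\vb)}-1\right)\qquad\text{and}\qquad w=\frac{\tilde g(\vx+\vb)}{\tilde g(\vb)}.
\]
Both have constant term $1$, and $v^e=w^e$ in $R$. The sum $\sum_{i=0}^{e-1}v^iw^{e-1-i}$ has constant term $e\ne0$ and is thus a unit of $R$. Hence $v=w$ in $R$, which gives $\tilde g(\vx+\vb)=\tilde g(\vb)\Hom_{\le d}(v)$.

As $\deg v\le Nd^2$, Lemma~\ref{lem:interp} now expresses $\tilde g$ as a formula of constant depth and size $\poly(d)$, whose inputs are constants and polynomials $f(\gamma\vx+\vc)$ with $\gamma\in\F$ and $\vc\in\F^n$. We finish by substituting copies of the circuit or formula for $f$, as in Section~\ref{sec:closure}.
\end{proof}

\end{document}
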